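\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\laa}{\mathfrak{a}}
\newcommand{\lab}{\mathfrak{b}}
\newcommand{\lac}{\mathfrak{c}}
\newcommand{\lae}{\mathfrak{e}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\lak}{\mathfrak{k}}
\newcommand{\lal}{\mathfrak{l}}
\newcommand{\lam}{\mathfrak{m}}
\newcommand{\lan}{\mathfrak{n}}
\newcommand{\lap}{\mathfrak{p}}
\newcommand{\laq}{\mathfrak{q}}
\newcommand{\las}{\mathfrak{s}}
\newcommand{\lav}{\mathfrak{v}}
\newcommand{\laz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
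\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Polar decompositions for Gelfand pairs]{Polar decompositions for spherical subgroups and Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group and let $K,H\subset G$ be spherical subgroups. We prove that $G=KAH$ for a torus $A$ whose dimension is that of the double coset space. For $K=H$ this solves van Pruijssen's problem on the polar decomposition of compact spherical pairs. We deduce that every locally effective Gelfand pair $(G,H)$ of connected Lie groups, reductive or not, has a decomposition $G=HAH$ with $A$ abelian. The proofs use no classification. They rest on a theorem about arbitrary subgroups of a compact semi-simple group: if $KH\ne G$, then a single non-zero adjoint orbit meets the normal space of every double coset. As an application, the orthogonality relations of matrix valued spherical functions are written as integrals over a torus.
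\end{abstract}

\tableofcontents

\section{Introduction}

The passage from representations of Lie groups to special functions usually goes through a polar decomposition. If $(G,H)$ is a Riemannian symmetric pair, then $G=HAH$ for an abelian subgroup $A$ by a theorem of \'E.~Cartan \cite{Helgason}. A spherical function is therefore determined by its restriction to $A$. For compact $G$ this restriction is a trigonometric polynomial, and Schur orthogonality becomes the orthogonality of Jacobi polynomials on a torus. The conjugacy theorem for maximal tori and the singular value decomposition are instances of Cartan's theorem.

Spherical functions exist for all Gelfand pairs, and many of these are not symmetric. For compact spherical pairs of rank one they lead to matrix valued orthogonal polynomials by work of Heckman and van Pruijssen \cite{HvP}. This construction was carried to higher rank in \cite{vP, PvP}. To reduce the orthogonality relations to the right number of variables, van Pruijssen considers the torus $A$ of the local structure theorem. He shows that $HAH$ is dense on the level of complex groups, and he leaves the existence of a polar decomposition for the compact forms as an open problem \cite[\S6]{vP}.

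Several results point in this direction. For two symmetric subgroups of a compact group one has $G=KAH$, see Hoogenboom \cite{Hoogenboom} and Matsuki \cite{Matsuki}. Decompositions whose middle factor is not a group arise in Kobayashi's theory of visible actions \cite{Kobayashi}. The closest earlier result is Tanaka's Cartan decomposition for reductive Gelfand pairs \cite{Tanaka}. In the form known to us, its middle factor is a product of several abelian subgroups that are not required to commute with each other. For general Gelfand pairs, Monod \cite{Monod} has found an analogue of the Iwasawa decomposition.

In this paper we show that Cartan's theorem holds, with one abelian subgroup of the least possible dimension, for all locally effective Gelfand pairs of connected Lie groups. For compact groups we obtain it for any two spherical subgroups.

\begin{definition}
Let $G$ be a connected Lie group and $H$ a compact connected subgroup. We call $(G,H)$ a Gelfand pair if the convolution algebra of compactly supported continuous $H$-biinvariant functions is commutative. It is locally effective if $\lah$ contains no non-zero ideal of $\lag$. If $\lag$ is reductive, then $H$ and $\lah$ are called spherical if $\lah_{\bbC}+\lab=\lag_{\bbC}$ for some Borel subalgebra $\lab\subset\lag_{\bbC}$.
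\end{definition}

For reductive $\lag$ the pair $(G,H)$ is a Gelfand pair if and only if $H$ is spherical, see \cite{Vinberg2}.

\begin{definition}\label{def: polar}
Let $K,H\subset G$ be compact subgroups and let $r(K\backslash G/H)$ be the smallest codimension of a double coset $KgH$. A polar decomposition is an equality $G=KAH$, where $A$ is a connected abelian Lie subgroup of dimension $r(K\backslash G/H)$.
\end{definition}

By Sard's theorem a subgroup of smaller dimension cannot meet all double cosets.

The main difficulty is to find $A$. For a non-symmetric pair the tori given by the local structure theorem come in continuous families, and all but one member of such a family may fail (Section \ref{section: examples}). We select the torus by a topological argument. In Section \ref{section: normal} we prove that for \textit{arbitrary} closed connected subgroups $K,H$ of a compact semi-simple group with $KH\ne G$ there is a non-zero adjoint orbit that meets
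$$\lak^{\perp}\cap\Ad(g)\lah^{\perp}\quad\mbox{for every }g\in G$$
(Theorem \ref{thm: normal}). The scheme of the proof, a partition of unity combined with minimax values, is that of the non-displaceable fiber theorem of Entov and Polterovich \cite{EP}. A contact version of their theorem is due to Sun, Uljarevi\'c and Varolgunes \cite{SUV}. Those works use Floer homology, whereas we need only geodesics of biinvariant Finsler metrics.

If $K$ and $H$ are spherical, then such an orbit reduces the double coset space to that of a smaller group. Induction yields the polar decomposition $G=KAH$ for compact $G$ (Theorem \ref{thm: compact}). For $K=H$ the torus is of the kind considered in \cite{vP}. In Section \ref{section: Gelfand} we combine this with the structure theory of Vinberg and Yakimova to obtain $G=HAH$ for every locally effective Gelfand pair (Theorem \ref{thm: Gelfand}). The application to orthogonal polynomials is given in Section \ref{section: OP}, and Section \ref{section: outlook} lists some questions that remain.

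We use the following notation. Groups are real Lie groups and complexifications carry the index $\bbC$. The Lie algebra of a group is denoted by the corresponding gothic letter, its identity component by an upper index $0$, and the stabilizer of a point $x$ by a lower index $x$. The Lie algebra of a compact group carries a fixed invariant inner product. Homology is taken with rational coefficients and is denoted by $\Ho_{*}$. The cohomogeneity of an action of a compact group is the smallest codimension of an orbit. On a connected manifold it is attained on an open dense set.

\section{Normal orbits}\label{section: normal}

In this section $G$ is compact, connected and semi-simple, and $K,H\subset G$ are closed connected subgroups. The normal space of $KgH$ at $g$, translated to $\lag$ from the right, is
$$N_{g}=\lak^{\perp}\cap\Ad(g)\lah^{\perp}.$$
An adjoint orbit is called \textit{normal} for $(K,H)$ if it meets $N_{g}$ for every $g\in G$.

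Let $\Lambda_{g}$ be the Hilbert manifold of paths $\gamma:[0,1]\to G$ of Sobolev class $W^{1,2}$ with $\gamma(0)\in K$ and $\gamma(1)\in gH$. The first lemma is close to Onishchik's homological criterion for factorizations of compact groups \cite{Onishchik}.

\begin{lemma}\label{lemma: topology}
If $KH\ne G$, then $\Ho_{d}(\Lambda_{e})\ne0$ for infinitely many $d$.
\end{lemma}

\begin{proof}
We use the theorem of Milnor and Moore \cite[Appendix]{MM}: the Pontryagin algebra of a path connected topological group is the enveloping algebra of its rational homotopy Lie algebra. In particular $\Ho_{*}(G)$ is the exterior algebra on $\pi_{*}(G)\otimes\bbQ$, which lies in odd degrees $\ge3$.

Suppose that $(\pi_{d}(K)\oplus\pi_{d}(H))\otimes\bbQ\to\pi_{d}(G)\otimes\bbQ$ is onto for all $d$. Then the multiplication map $K\times H\to G$ is onto in homology. Since it hits the fundamental class, it is surjective, contrary to the assumption. Hence the cokernel is non-zero for some odd $d\ge3$.

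The space $\Lambda_{e}$ is homotopy equivalent to the homotopy fiber of $K\times H\to G:(k,h)\mapsto k^{-1}h$. The long exact sequence gives $\pi_{d-1}(\Lambda_{e})\otimes\bbQ\ne0$. But $\Lambda_{e}$ is a topological group under pointwise multiplication and $d-1$ is even and positive. It follows that $\Ho_{*}(\Lambda_{e})$ contains a polynomial algebra on a class of degree $d-1$.
\end{proof}

We call $F:\lag\to[0,\infty)$ an \textit{admissible norm} if it is $\Ad(G)$-invariant, positively homogeneous of degree one, positive and smooth on $\lag\setminus\{0\}$, and if $f=F^{2}/2$ has a positive definite Hessian on $\lag\setminus\{0\}$. Then $F$ satisfies the triangle inequality and the gradient $\nabla f:\lag\to\lag$ is injective. We do not require $F(-u)=F(u)$. Put $u_{\gamma}=\dot\gamma\gamma^{-1}$ and
$$E_{F}(\gamma)=\int_{0}^{1}f(u_{\gamma}(t))\,dt,\qquad\ell_{F}(\gamma)=\sqrt{2E_{F}(\gamma)}=\|F(u_{\gamma})\|_{L^{2}}.$$
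Thus $E_{F}$ is the energy of a biinvariant Finsler metric on $G$. On a compact Finsler manifold, the energy of paths with endpoints in given closed submanifolds is a $C^{1}$ function with locally Lipschitz differential, and it satisfies the Palais--Smale condition. See \cite{Mercuri} and \cite[\S2, Thm.~3.1]{CJM}.

\begin{lemma}\label{lemma: critical}
A path $\gamma\in\Lambda_{g}$ is critical for $E_{F}$ if and only if $u_{\gamma}$ is a constant $u$ with $\nabla f(u)\in N_{g}$. The critical values of $E_{F}$ on $\Lambda_{g}$ form a set of measure zero.
\end{lemma}

\begin{proof}
The tangent vectors at $\gamma$ are given by the variations $\exp(\tau w(t))\gamma(t)$, where $w$ is a path in $\lag$ with $w(0)\in\lak$ and $w(1)\in\Ad(g)\lah$. The corresponding variation of $u_{\gamma}$ is $\dot w+[w,u_{\gamma}]$. Invariance of $f$ gives $\langle\nabla f(u),[w,u]\rangle=0$, whence
$$dE_{F}(\gamma)(w)=\int_{0}^{1}\langle\nabla f(u_{\gamma}),\dot w\rangle\,dt.$$
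This vanishes for all $w$ if and only if $\nabla f(u_{\gamma})$ is constant and orthogonal to $\lak$ and $\Ad(g)\lah$. The first claim follows because $\nabla f$ is injective.

Let $D\subset\lag$ be an open ball around $0$ on which $\exp$ is an embedding. Let $X_{n}$ be the open set of $(x_{0},\ldots,x_{n})\in K\times G^{n-1}\times gH$ with $x_{i}x_{i-1}^{-1}\in\exp(D\setminus\{0\})$ for all $i$. Joining consecutive points by short geodesics defines a smooth map $X_{n}\to\Lambda_{g}$. The pull back of $E_{F}$ is the smooth function $n\sum_{i}f(\log(x_{i}x_{i-1}^{-1}))$. A non-constant critical path comes from a point of $X_{n}$ for large $n$, and this point is critical for the pull back. Now apply Sard's theorem for each $n$.
\end{proof}

For $w\in\lag$ define the diffeomorphism
$$T_{w}:\Lambda_{e}\to\Lambda_{\exp w},\qquad(T_{w}\gamma)(t)=\exp(tw)\gamma(t).$$
For $0\ne\alpha\in\Ho_{*}(\Lambda_{e})$ let $c_{w}(\alpha,F)$ be the infimum of all $a$ such that $(T_{w})_{*}\alpha$ is represented by a cycle in $\{\ell_{F}<a\}\subset\Lambda_{\exp w}$.

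\begin{lemma}\label{lemma: minimax}
The numbers $c_{w}(\alpha,F)$ have the following properties.
\begin{enumerate}
\item $\frac12c_{w}(\alpha,F)^{2}$ is a critical value of $E_{F}$ on $\Lambda_{\exp w}$.
\item If $F\le tF'$ with $t>0$, then $c_{w}(\alpha,F)\le t\,c_{w}(\alpha,F')$.
\item $|c_{w}(\alpha,F)-c_{0}(\alpha,F)|\le\max(F(w),F(-w))$.
\item If $KH\ne G$, then $c_{0}(\alpha,|\cdot|)$ is unbounded as a function of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) is the minimax principle for a function that is bounded below and satisfies the Palais--Smale condition on a complete manifold, see \cite{Chang}. Property (2) is clear. The velocity of $T_{w}\gamma$ is $w+\Ad(\exp tw)u_{\gamma}$. Invariance of $F$ and the triangle inequality give
$$-F(-w)\le\ell_{F}(T_{w}\gamma)-\ell_{F}(\gamma)\le F(w),$$
which implies (3). A sublevel set of the Riemannian energy retracts onto a finite dimensional manifold of broken geodesics, by a deformation that fixes the endpoints \cite[\S16]{Milnor}. Its homology thus vanishes in high degrees, and (4) follows from Lemma \ref{lemma: topology}.
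\end{proof}

\begin{theorem}\label{thm: normal}
Let $K,H$ be closed connected subgroups of a compact connected semi-simple Lie group $G$ with $KH\ne G$. Then there is a non-zero adjoint orbit that is normal for $(K,H)$.
\end{theorem}

\begin{proof}
Suppose not. The closed invariant cones $C_{g}=\Ad(G)N_{g}$ then have intersection $\{0\}$. By compactness there are $g_{j}=\exp w_{j}$, $j=1,\ldots,m$, such that the complements of the $C_{g_{j}}$ cover the unit sphere of $\lag$. Choose a smooth invariant partition of unity $\chi_{1},\ldots,\chi_{m}$ on the sphere with $\supp(\chi_{j})\cap C_{g_{j}}=\emptyset$. For $s\in[0,\epsilon]^{m}$ put
$$F_{s}(u)=|u|\Big(1+\sum_{j=1}^{m}s_{j}\chi_{j}(u/|u|)\Big),\qquad f_{s}=F_{s}^{2}/2.$$
As $s\to0$, the function $f_{s}$ and its derivatives tend to those of $|u|^{2}/2$, uniformly near the sphere. The compact set $\supp(\chi_{j})$ has positive distance to $C_{g_{j}}$. Hence we may fix $0<\epsilon\le1$ such that, for all $s\in[0,\epsilon]^{m}$, the norm $F_{s}$ is admissible and
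\begin{equation}\label{eqn: avoid}
u\ne0,\quad u/|u|\in\supp(\chi_{j})\quad\Longrightarrow\quad\nabla f_{s}(u)\notin C_{g_{j}}.
\end{equation}

We claim that $c_{w_{j}}(\alpha,F_{s})$ does not depend on $s_{j}$. Let $s'$ be obtained from $s$ by replacing $s_{j}$ by $0$. Let $\gamma\in\Lambda_{g_{j}}$ be a non-constant critical point of $E_{F_{s}}$, with velocity $u$. Then $\nabla f_{s}(u)\in N_{g_{j}}$ by Lemma \ref{lemma: critical}, so $f_{s}=f_{s'}$ near $u$ by (\ref{eqn: avoid}). By the same lemma $\gamma$ is critical for $E_{F_{s'}}$, with the same value. Constant paths are critical with value $0$ for every norm. In view of Lemma \ref{lemma: minimax}(1), the function $s_{j}\mapsto\frac12c_{w_{j}}(\alpha,F_{s})^{2}$ takes its values among the critical values of $E_{F_{s'}}$, a set of measure zero. It is continuous by Lemma \ref{lemma: minimax}(2). Hence it is constant, as claimed.

Since $F_{s}\le2|\cdot|$, Lemma \ref{lemma: minimax}(3) now shows that changing $s_{j}$ changes $c_{0}(\alpha,F_{s})$ by at most $4|w_{j}|$. Raise the coordinates of $s$ from $0$ to $\epsilon$, one at a time. This takes $|\cdot|$ to $(1+\epsilon)|\cdot|$, so that
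$$\epsilon\,c_{0}(\alpha,|\cdot|)=c_{0}(\alpha,(1+\epsilon)|\cdot|)-c_{0}(\alpha,|\cdot|)\le4\sum_{j=1}^{m}|w_{j}|.$$
Neither $\epsilon$ nor the $w_{j}$ depend on $\alpha$. This contradicts Lemma \ref{lemma: minimax}(4).
\end{proof}

\section{The polar decomposition}\label{section: polar}

Let $G$ be compact and connected, possibly with a center of positive dimension. We define $N_{g}$ and normal orbits as before. For $\xi\in\lag$ the stabilizer $G_{\xi}$ is connected. The orbit $\cO=\Ad(G)\xi$ is a flag variety $G_{\bbC}/P$, where $\lap$ is a parabolic subalgebra with Levi subalgebra $(\lag_{\xi})_{\bbC}$, and the Kirillov--Kostant form is a K\"ahler form on it. The moment map of a closed subgroup $H$ is the orthogonal projection $\cO\to\lah$. The following lemma goes back to Guillemin and Sternberg \cite{GS}.

\begin{lemma}\label{lemma: one orbit}
If $H$ is spherical, then $\cO\cap\lah^{\perp}$ is empty or a single $H$-orbit.
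\end{lemma}

\begin{proof}
This set is the zero fiber of the moment map, so it is connected \cite{Kirwan2}. An $H_{\bbC}$-orbit meets it in at most one $H$-orbit \cite[\S7]{Kirwan1}. A spherical subgroup has finitely many orbits on a flag variety \cite{Brion, Vinberg1}. Hence $\cO\cap\lah^{\perp}$ is a connected finite union of compact orbits.
\end{proof}

In the next lemma $G$ may be any connected Lie group with reductive Lie algebra.

\begin{lemma}\label{lemma: Levi}
Let $H\subset G$ be spherical, let $\lal\subset\lag$ be a subalgebra and let $\lap\subset\lag_{\bbC}$ be a parabolic subalgebra with Levi subalgebra $\lal_{\bbC}$. Suppose that
\begin{equation}\label{eqn: open}
\lah_{\bbC}+\lap=\lag_{\bbC},\qquad\lah_{\bbC}\cap\lap=(\lah\cap\lal)_{\bbC}.
\end{equation}
Then $\lah\cap\lal$ is spherical in $\lal$.
\end{lemma}

\begin{proof}
The Borel subalgebras $\lab$ with $\lah_{\bbC}+\lab=\lag_{\bbC}$ form a dense $H_{\bbC}$-stable subset of the flag variety. Those contained in an $H_{\bbC}$-conjugate of $\lap$ form a non-empty open subset. Hence $\lah_{\bbC}+\lab=\lag_{\bbC}$ for some $\lab\subset\lap$. Then $\lap=(\lah\cap\lal)_{\bbC}+\lab$, and the claim follows upon dividing by the nilradical of $\lap$.
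\end{proof}

\begin{proposition}\label{prop: reduction}
Let $G$ be compact and let $K,H\subset G$ be spherical. Let $\cO$ be normal for $(K,H)$ and choose $\xi\in\cO\cap N_{e}$.
\begin{enumerate}
\item $G=KG_{\xi}H$.
\item Both $\lak$ and $\lah$ satisfy (\ref{eqn: open}) with $\lal=\lag_{\xi}$. In particular $K_{\xi}^{0}$ and $H_{\xi}^{0}$ are spherical in $G_{\xi}$.
\item $r(K\backslash G/H)=r(K_{\xi}^{0}\backslash G_{\xi}/H_{\xi}^{0})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in G$ and $\eta\in\cO\cap N_{g}$. By Lemma \ref{lemma: one orbit} we have $\eta=\Ad(k)\xi$ and $\Ad(g^{-1})\eta=\Ad(h)\xi$ for some $k\in K$ and $h\in H$. Then $k^{-1}gh\in G_{\xi}$, which proves (1).

Consider the connected manifold $Y=(K\times H)\times_{K_{\xi}\times H_{\xi}}G_{\xi}$ and the $K\times H$-equivariant map
$$p:Y\to G,\qquad[k,h,l]\mapsto klh^{-1}.$$
It is surjective by (1). Hence
$$\dim G_{\xi}+\dim\Ad(K)\xi+\dim\Ad(H)\xi=\dim Y\ge\dim G=\dim G_{\xi}+\dim\cO.$$
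The orbits $\Ad(K)\xi$ and $\Ad(H)\xi$ are isotropic in $\cO$, because $\xi$ is orthogonal to $[\lak,\lak]$ and $[\lah,\lah]$. So both are Lagrangian and $\dim Y=\dim G$. A Lagrangian subspace of $T_{\xi}\cO=\lag_{\bbC}/\lap$ spans it over $\bbC$, whence $\lah_{\bbC}+\lap=\lag_{\bbC}$. It follows that
$$\dim_{\bbC}(\lah_{\bbC}\cap\lap)=\dim H-\tfrac12\dim\cO=\dim H_{\xi},$$
so $\lah_{\bbC}\cap\lap=(\lah_{\xi})_{\bbC}$. The same holds for $K$, and Lemma \ref{lemma: Levi} completes the proof of (2).

By Sard's theorem $p$ is a local diffeomorphism on a non-empty open set, and there it preserves the dimensions of the orbits. Hence $K\times H$ has the same cohomogeneity on $Y$ as on $G$. Its cohomogeneity on $Y$ is that of $K_{\xi}\times H_{\xi}$ on $G_{\xi}$. This proves (3).
\end{proof}

\begin{theorem}\label{thm: compact}
Let $G$ be a compact connected Lie group and let $K,H\subset G$ be spherical subgroups. Then there is a torus $A\subset G$ of dimension $r(K\backslash G/H)$ such that
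$$G=KAH.$$
If $K=H$, then $A$ can be chosen in the center of a closed connected subgroup $L$ with the following properties: $\lal=\laa\oplus(\lah\cap\lal)$, and $\lal_{\bbC}$ is a Levi subalgebra of a parabolic subalgebra $\laq$ with $\lah_{\bbC}+\laq=\lag_{\bbC}$ and $\lah_{\bbC}\cap\laq=(\lah\cap\lal)_{\bbC}$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. Let $Z$ be the identity component of the center of $G$.

Suppose first that $G=KZH$. Then $Z$ acts transitively on $K\backslash G/H$, with closed stabilizer $Z_{1}=Z\cap KH$. All double cosets are translates of $KH$, and their codimension is $\dim Z/Z_{1}$. Take for $A$ a subtorus of $Z$ with $Z=AZ_{1}$ and $A\cap Z_{1}$ finite. If $K=H$, take $L=G$ and $\laq=\lag_{\bbC}$.

Suppose now that $G\ne KZH$. Theorem \ref{thm: normal} applies to the images of $K$ and $H$ in $G/Z$. Identify the Lie algebra of $G/Z$ with $[\lag,\lag]$, the orthogonal complement of the center. We obtain a non-zero orbit $\cO\subset[\lag,\lag]$ that is normal for $(K,H)$. Let $\xi\in\cO\cap N_{e}$. Since $\xi$ is not central, $\dim G_{\xi}<\dim G$. By Proposition \ref{prop: reduction} and induction there is a torus $A$ of dimension $r(K\backslash G/H)$ with $G_{\xi}=K_{\xi}^{0}AH_{\xi}^{0}$. Then $G=KG_{\xi}H=KAH$.

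If $K=H$, let $L\subset G_{\xi}$ and $\laq_{1}\subset(\lag_{\xi})_{\bbC}$ be given by induction, and let $\laq$ be the sum of $\laq_{1}$ and the nilradical of $\lap$. By Proposition \ref{prop: reduction}(2), the space $\lah_{\bbC}+\laq$ contains $\lap$ and hence equals $\lag_{\bbC}$. Moreover $\lah_{\bbC}\cap\laq=(\lah_{\xi})_{\bbC}\cap\laq_{1}=(\lah\cap\lal)_{\bbC}$.
\end{proof}

\begin{remark}\label{remark: torus}
For $K=H$ the torus $A$ is of the kind that appears in \cite[\S\S3, 6]{vP}. Let $Q\subset G_{\bbC}$ be the parabolic subgroup with Lie algebra $\laq$ and let $B\subset Q$ be a Borel subgroup. Since $[\lal,\lal]\subset\lah$, the set $BH_{\bbC}=QH_{\bbC}$ is open. Let $Q_{1}\supset Q$ be its stabilizer for left multiplication. Then $Q_{1}\cap H_{\bbC}$ acts transitively on the complete variety $Q_{1}/Q$, with reductive isotropy group $Q\cap H_{\bbC}$. This forces $Q_{1}=Q$. Thus $Q$ is the parabolic subgroup of the local structure theorem, and $A_{\bbC}$ maps onto $L_{\bbC}/(L_{\bbC}\cap H_{\bbC})$ with finite kernel. In particular $\dim A$ is the rank of $G_{\bbC}/H_{\bbC}$.
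\end{remark}

\section{Gelfand pairs}\label{section: Gelfand}

We now drop the compactness of $G$. For a representation $V$ of a compact group $H$, write $r(H,V)$ for the cohomogeneity. The slice theorem gives $r(H\backslash G/H)=r(H,\lag/\lah)$, and
\begin{equation}\label{eqn: cohom}
r(H,V\oplus V')=r(H,V)+r(H_{v},V')
\end{equation}
for all $v$ in an open dense subset of $V$.

\begin{proposition}\label{prop: reductive}
Let $G$ be a connected Lie group with reductive Lie algebra and let $H\subset G$ be a compact connected spherical subgroup. Then there is a polar decomposition $G=HAH$.
\end{proposition}

\begin{proof}
Choose a Cartan decomposition $\lag=\lac\oplus\lae$ such that $\lac$ contains $\lah$ and the center of $\lag$. Let $\laa_{1}\subset\lae$ be maximal abelian and let $\lam$ be its centralizer in $\lac$. Let $C$ and $M$ be the connected subgroups with Lie algebras $\lac$ and $\lam$. Cartan's theorem gives $G=C\exp(\laa_{1})C$.

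Let $\lap\subset\lag$ be a minimal parabolic subalgebra with Levi subalgebra $\lam\oplus\laa_{1}$. The real flag manifold of conjugates of $\lap$ is connected, and it is Zariski dense in the variety of conjugates of $\lap_{\bbC}$. Since $H$ is spherical, it has an open orbit on the real flag manifold. This orbit is also compact, so $H$ is transitive and $\lah+\lap=\lag$. From $\lac\cap\lap=\lam$ we obtain
$$\lac=\lah+\lam,\qquad\lah\cap\lap=\lah\cap\lam,\qquad C=HM=MH.$$
By Lemma \ref{lemma: Levi} the group $H_{1}=(H\cap M)^{0}$ is spherical in $M$.

The Lie algebra $\lam$ is compact, so $M$ is the direct product of a compact group containing $H_{1}$ and a vector group. Theorem \ref{thm: compact}, applied to the compact factor, gives a polar decomposition $M=H_{1}A_{2}H_{1}$, where $A_{2}$ contains the vector group. As $M$ centralizes $\laa_{1}$, the group $A=\exp(\laa_{1})A_{2}$ is abelian and
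$$G=HM\exp(\laa_{1})MH=H\exp(\laa_{1})MH=HAH.$$

Finally, $C=HM$ implies that $H$ and $C$ have the same orbits on $\lae$, so $r(H,\lae)=\dim\laa_{1}$. The stabilizer in $H$ of a regular element of $\laa_{1}$ has identity component $H_{1}$, and $\lac/\lah\cong\lam/\lah_{1}$ as $H_{1}$-modules. Now (\ref{eqn: cohom}) gives $r(H\backslash G/H)=\dim\laa_{1}+\dim A_{2}$.
\end{proof}

The following description of the general case is due to Vinberg \cite{Vinberg2} and Yakimova \cite[Thm.~0.1]{Yakimova}. If $(G,H)$ is a locally effective Gelfand pair, then $\lag=\lan\rtimes\las$, where $[\lan,[\lan,\lan]]=0$ and $\las$ is reductive and contains $\lah$. Let $S$ be the connected subgroup with Lie algebra $\las$, and identify $\lan$ with its dual by an $H$-invariant inner product. Then:
\begin{itemize}
\item[(i)] $S$ and $H$ have the same invariant polynomials and the same orbits on $\lan$. In particular $S$ preserves the inner product.
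\item[(ii)] For every $x\in\lan$ the algebra $\las_{x}$ is reductive and $\lah_{x}$ is spherical in it.
\item[(iii)] The $H$-invariant polynomials on $\lan$ commute for the Lie--Poisson bracket.
\end{itemize}
We also need a standard fact on orthogonal representations.

\begin{lemma}\label{lemma: slice}
Let a compact Lie group $H$ act orthogonally on $V$. For $v$ in an open dense subset of $V$, the space $(\lah v)^{\perp}$ has dimension $r(H,V)$, meets every orbit, and is spanned by the gradients at $v$ of the invariant polynomials. It is then fixed pointwise by every isometry that fixes $v$ and preserves all $H$-orbits.
\end{lemma}

\begin{proof}
A point of an orbit at which $\langle\cdot,v\rangle$ is maximal lies in $(\lah v)^{\perp}$. Generators of the algebra of invariants define a polynomial map whose fibers are the orbits. On the open dense set where its rank is maximal, this rank equals the codimension of the orbits. There the gradients span $(\lah v)^{\perp}$. An isometry as in the statement preserves the invariant polynomials, so it fixes their gradients at $v$.
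\end{proof}

\begin{theorem}\label{thm: Gelfand}
Let $G$ be a connected Lie group and let $H\subset G$ be a compact connected subgroup such that $(G,H)$ is a locally effective Gelfand pair. Then there is a connected abelian Lie subgroup $A\subset G$ of dimension $r(H\backslash G/H)$ such that
$$G=HAH.$$
\end{theorem}

\begin{proof}
Write $\lan=\lav\oplus\laz$, where $\laz=[\lan,\lan]$ and $\lav=\laz^{\perp}$. Both summands are $S$-stable. Choose $v\in\lav$ generic for $H$ and then $z\in\laz$ generic for $H_{v}$, in the sense of Lemma \ref{lemma: slice} and (\ref{eqn: cohom}). Put
$$\laa_{1}=\lav\cap(\lah v)^{\perp},\qquad\laa_{2}=\laz\cap(\lah_{v}z)^{\perp},\qquad x=v+z.$$

We show that $\laa_{1}\oplus\laa_{2}$ is abelian. Let $f_{1},f_{2}$ be $H$-invariant polynomials on $\lav$, viewed as functions on $\lan$. By (iii) we have
$$0=\{f_{1},f_{2}\}(v+\zeta)=\langle\zeta,[\nabla f_{1}(v),\nabla f_{2}(v)]\rangle$$
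for all $\zeta\in\laz$. Hence $[\laa_{1},\laa_{1}]=0$ by Lemma \ref{lemma: slice}, while $\laa_{2}$ is central in $\lan$.

By (i) and Lemma \ref{lemma: slice}, the group $S_{v}$ fixes $\laa_{1}$ pointwise. Applying (i) to the points $v+\zeta$, we see that $S_{v}$ and $H_{v}$ have the same orbits on $\laz$. Hence $S_{x}=(S_{v})_{z}$ fixes $\laa_{1}\oplus\laa_{2}$ pointwise. Moreover, every $H$-orbit in $\lan$ meets $\laa_{1}\oplus\laa_{2}$. Indeed, we first move the $\lav$-component into $\laa_{1}$ using $H$, and then the $\laz$-component into $\laa_{2}$ using $H_{v}$.

By (i) the group $S_{x}$ is transitive on the connected manifold $S/H$, so $S=S_{x}^{0}H$. By (ii) and Proposition \ref{prop: reductive} there is a polar decomposition $S_{x}^{0}=H_{x}^{0}A_{3}H_{x}^{0}$. The group $A=\exp(\laa_{1}\oplus\laa_{2})A_{3}$ is abelian.

Let $g\in G$ and write $g=\exp(y)s$ with $y\in\lan$ and $s\in S$. Choose $h\in H$ with $y'=\Ad(h)y\in\laa_{1}\oplus\laa_{2}$. Since $H_{x}^{0}$ commutes with $\exp(y')$, we find
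$$hg=\exp(y')hs\in\exp(y')H_{x}^{0}A_{3}H=H_{x}^{0}\exp(y')A_{3}H\subset HAH.$$

It remains to count dimensions. We have $\lag/\lah\cong\lav\oplus\laz\oplus\las/\lah$ as $H$-modules and $\las/\lah\cong\las_{x}/\lah_{x}$ as $H_{x}$-modules. Applying (\ref{eqn: cohom}) twice gives $r(H\backslash G/H)=\dim\laa_{1}+\dim\laa_{2}+\dim A_{3}=\dim A$.
\end{proof}

\begin{remark}
Local effectiveness cannot be omitted. A Heisenberg group with compact center $H$ gives a Gelfand pair, but no abelian subgroup maps onto $G/H$. The assumption is harmless for the geometry of $X=G/H$, because one may replace $G$ by its image in the diffeomorphism group of $X$. In geometric terms, Theorem \ref{thm: Gelfand} says that any two points of $X$ lie on a common translate of one fixed orbit of an abelian group.
\end{remark}

\section{Examples}\label{section: examples}

The first example shows that the choice of the torus matters. The second shows what Theorem \ref{thm: compact} says about matrices.

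\subsection{The case $(\U(n+1),\U(n))$}

Let $H=\U(n)$ be the stabilizer of $e_{1}$. The double coset of $g$ is determined by $\langle ge_{1},e_{1}\rangle$, which ranges over the closed unit disc. For $0<\theta<\pi/2$ put
$$p=\cos\theta\,e_{1}+\sin\theta\,e_{2},\qquad q=-\sin\theta\,e_{1}+\cos\theta\,e_{2}.$$
Let $A_{\theta}$ be the torus of transformations $p\mapsto e^{is}p$, $q\mapsto e^{it}q$ that fix $e_{3},\ldots,e_{n+1}$. The flag $\bbC p\subset q^{\perp}$ has an open $H_{\bbC}$-orbit, and every $A_{\theta}$ is a torus of the kind described in Remark \ref{remark: torus}. On $A_{\theta}$ we have
$$\langle ae_{1},e_{1}\rangle=e^{is}\cos^{2}\theta+e^{it}\sin^{2}\theta,$$
and these numbers fill the annulus $|\cos2\theta|\le|z|\le1$. Thus $HA_{\theta}H$ always has interior points, but it equals $G$ only for $\theta=\pi/4$. The density theorem \cite[\S6]{vP}, which applies to all these tori, cannot detect this.

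\subsection{The case $(\U(n+1)\times\U(n),\U(n))$}

Here $H$ is embedded diagonally, and the double cosets are the orbits of $\U(n)$ acting on $\U(n+1)$ by conjugation. The torus of Theorem \ref{thm: compact} lies in a product $T_{1}\times T_{2}$ of maximal tori. After conjugation by an element of $H$ we may assume that $T_{2}$ is diagonal. Decomposing $(u,e)$ gives the following normal form.

\begin{corollary}
For every $n$ there is a fixed matrix $u_{0}\in\U(n+1)$ such that every $u\in\U(n+1)$ can be written as
$$u=h\,(u_{0}d_{1}u_{0}^{-1}d_{2})\,h^{-1},$$
with $h\in\U(n)$ and diagonal matrices $d_{1}\in\U(n+1)$ and $d_{2}\in\U(n)$.
\end{corollary}

The same holds for $\SO(n+1)\supset\SO(n)$, with the standard maximal tori in place of the diagonal matrices.

\section{Orthogonal polynomials}\label{section: OP}

Let $G$ be compact, let $H$ be spherical, and let $A$, $L$ and $\laq$ be as in Theorem \ref{thm: compact}. Put $M=H\cap L$ and $r=\dim A$. Since $M$ centralizes $A$, the map
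$$\psi:H/M\times A\to G/H,\qquad(hM,a)\mapsto haH$$
is well defined, and it is surjective. Let $d$ be the dimension of the nilradical of $\laq$. Then $\dim G=2d+r+\dim M$ and $\dim G/H=d+r$. Hence $\dim H/M=d$, and $\psi$ is a map between manifolds of the same dimension.

Let $\delta(a)$ be the determinant, in orthonormal bases, of the linear map
$$(\lah\cap\lam^{\perp})\oplus\laa\to\lag/\lah,\qquad(X,X')\mapsto\Ad(a^{-1})X+X'+\lah.$$
It is a trigonometric polynomial on $A$. Let $\nu(a)$ be the number of points of $\psi^{-1}(aH)$, with the convention $1/\infty=0$.

\begin{proposition}\label{prop: integral}
There is a constant $\kappa>0$ such that
$$\int_{G}f(g)\,dg=\kappa\int_{A}f(a)\frac{|\delta(a)|}{\nu(a)}\,da$$
for all continuous $H$-biinvariant functions $f$.
\end{proposition}

\begin{proof}
The Jacobian of $\psi$ at $(hM,a)$ has absolute value $|\delta(a)|$. The number of points in a fiber of $\psi$ is an $H$-invariant function on $G/H$. It is finite at the regular values, hence almost everywhere, and it is at least one by Theorem \ref{thm: compact}. Apply the area formula to the function $(hM,a)\mapsto f(a)/\nu(a)$.
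\end{proof}

Let $\pi$ be a unitary representation of $H$ on a finite dimensional space $V$. A spherical function of type $\pi$ satisfies $\Phi(h_{1}gh_{2})=\pi(h_{1})\Phi(g)\pi(h_{2})$. By Theorem \ref{thm: compact} all its values are obtained in this way from $\Phi|_{A}$, which is a trigonometric polynomial in $r$ variables with values in $\End_{M}(V)$.

Now consider a multiplicity free system for which the zonal spherical functions span a polynomial algebra $\bbC[\phi]$, where $\phi=(\phi_{1},\ldots,\phi_{r})$. Let $Q_{d}$ be the matrix valued orthogonal polynomials of \cite[\S5]{vP} and \cite{PvP}, and let $W^{\mu}$ be their matrix weight. The entries of $Q(\phi)^{*}W^{\mu}(\phi)Q'(\phi)$ are $H$-biinvariant. We obtain the reduction that was sought in \cite[\S6]{vP}.

\begin{corollary}
The domain of orthogonality $\phi(G)$ equals $\phi(A)$, and the $Q_{d}$ are orthogonal for the pairing
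$$\langle Q,Q'\rangle=\kappa\int_{A}Q(\phi(a))^{*}\,W^{\mu}(\phi(a))\,Q'(\phi(a))\,\frac{|\delta(a)|}{\nu(a)}\,da.$$
\end{corollary}

\section{Outlook}\label{section: outlook}

The proof of Theorem \ref{thm: normal} is by contradiction, so it provides no formula for the normal orbit or for the torus. For the pair $(\U(n+1),\U(n))$ the torus $A_{\pi/4}$ comes from the orbit with eigenvalues $(i,0,\ldots,0,-i)$, whose K\"ahler metric is Einstein. We do not know whether a normal orbit with this property always exists. That would leave only finitely many candidates at each step of the induction. It would also be useful to compute the function $\nu$ of Proposition \ref{prop: integral}.

The converse of Theorem \ref{thm: Gelfand} is false. Let $H=\U(n)$ act by left multiplication on the Heisenberg algebra of complex $n\times n$ matrices, with bracket $\mathrm{Im}\,\mathrm{tr}(x^{*}y)$, and let $G$ be the semi-direct product of the Heisenberg group and $H$. The Hermitian matrices and the center span an abelian subalgebra that meets every $H$-orbit, and this gives a polar decomposition. For $n\ge2$ the entries of $x^{*}x$ do not Poisson commute, so $(G,H)$ is not a Gelfand pair. We do not know whether, for compact $G$, an equality $G=HAH$ with a torus $A$ forces $H$ to be spherical.

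\begin{thebibliography}{99}

\bibitem{Brion}
M.~Brion, Quelques propri\'et\'es des espaces homog\`enes sph\'eriques, Manuscripta Math. 55 (1986), 191--198.

\bibitem{CJM}
E.~Caponio, M.A.~Javaloyes, A.~Masiello, On the energy functional on Finsler manifolds and applications to stationary spacetimes, Math. Ann. 351 (2011), 365--392.

\bibitem{Chang}
K.-C.~Chang, Infinite Dimensional Morse Theory and Multiple Solution Problems, Birkh\"auser, Boston, 1993.

\bibitem{EP}
M.~Entov, L.~Polterovich, Quasi-states and symplectic intersections, Comment. Math. Helv. 81 (2006), 75--99.

\bibitem{GS}
V.~Guillemin, S.~Sternberg, Multiplicity-free spaces, J. Differential Geom. 19 (1984), 31--56.

\bibitem{HvP}
G.~Heckman, M.~van Pruijssen, Matrix valued orthogonal polynomials for Gelfand pairs of rank one, arXiv:1310.5134.

\bibitem{Helgason}
S.~Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, New York, 1978.

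\bibitem{Hoogenboom}
B.~Hoogenboom, Intertwining Functions on Compact Lie Groups, CWI Tract 5, Amsterdam, 1984.

\bibitem{Kirwan1}
F.~Kirwan, Cohomology of Quotients in Symplectic and Algebraic Geometry, Princeton University Press, 1984.

\bibitem{Kirwan2}
F.~Kirwan, Convexity properties of the moment mapping, III, Invent. Math. 77 (1984), 547--552.

\bibitem{Kobayashi}
T.~Kobayashi, A generalized Cartan decomposition for the double coset space $(\U(n_{1})\times\U(n_{2})\times\U(n_{3}))\backslash\U(n)/(\U(p)\times\U(q))$, J. Math. Soc. Japan 59 (2007), 669--691.

\bibitem{Matsuki}
T.~Matsuki, Double coset decompositions of reductive Lie groups arising from two involutions, J. Algebra 197 (1997), 49--91.

\bibitem{Mercuri}
F.~Mercuri, The critical points theory for the closed geodesics problem, Math. Z. 156 (1977), 231--245.

\bibitem{Milnor}
J.~Milnor, Morse Theory, Princeton University Press, 1963.

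\bibitem{MM}
J.~Milnor, J.C.~Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965), 211--264.

\bibitem{Monod}
N.~Monod, Gelfand pairs admit an Iwasawa decomposition, arXiv:1902.09497.

\bibitem{Onishchik}
A.L.~Onishchik, Topology of Transitive Transformation Groups, Johann Ambrosius Barth, Leipzig, 1994.

\bibitem{PvP}
G.~Pezzini, M.~van Pruijssen, On the extended weight monoid and its applications to orthogonal polynomials, arXiv:2005.09490.

\bibitem{vP}
M.~van Pruijssen, Multiplicity free induced representations and orthogonal polynomials, arXiv:1405.0796.

\bibitem{SUV}
Y.~Sun, I.~Uljarevi\'c, U.~Varolgunes, Contact big fiber theorems, arXiv:2503.04277.

\bibitem{Tanaka}
Y.~Tanaka, A Cartan decomposition for Gelfand pairs and induction of spherical functions, J. Math. Soc. Japan 74 (2022), 1219--1243.

\bibitem{Vinberg1}
E.B.~Vinberg, Complexity of actions of reductive groups, Funct. Anal. Appl. 20 (1986), 1--11.

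\bibitem{Vinberg2}
E.B.~Vinberg, Commutative homogeneous spaces and co-isotropic symplectic actions, Russian Math. Surveys 56 (2001), 1--60.

\bibitem{Yakimova}
O.~Yakimova, Principal Gelfand pairs, arXiv:math/0403419.

\end{thebibliography}

\end{document}
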